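\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{esint}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LP}{\Delta}
\newcommand{\gr}{\nabla}
\newcommand{\iny}{\infty}
\newcommand{\dbar}{\bar\partial}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Sharp quantitative uniqueness in the plane]{Sharp quantitative uniqueness for second order elliptic equations with singular potentials in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the maximal vanishing order of solutions to $\LP u+W\cdot\gr u+Vu=0$ in the plane depends on the Lebesgue norms of the complex-valued coefficients. For all $s>2$ and $t>1$ it is at most a multiple of $1+\|W\|_{L^s}^2+\|V\|_{L^t}^{\mu}$, where $\mu=\max\{\frac23,\frac{t}{2t-1}\}$, and neither exponent can be lowered. Scaling then gives the optimal rate of decay at infinity. The proof uses a Carleman weight that solves a nonlinear equation built from the coefficients and is controlled through the total curvature of its level curves.
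\end{abstract}

\maketitle

\section{Introduction}

This paper is about the largest order to which a solution of a planar elliptic equation with unbounded lower order terms can vanish. The equation is
\begin{equation}\label{goal}
Lu:=\LP u+W\cdot\gr u+Vu=0,
\end{equation}
where $W\in L^s$ takes values in $\C^2$, $V\in L^t$ takes values in $\C$, $s\in(2,\iny]$ and $t\in(1,\iny]$. For a normalized solution one looks for a bound $\norm{u}_{L^\iny(B_r(x_0))}\ge r^{C\beta}$, with $\beta$ expressed through $K=\norm{W}_{L^s}$ and $M=\norm{V}_{L^t}$. The model is the theorem of Donnelly and Fefferman \cite{DF88} that an eigenfunction with eigenvalue $\lambda$ on a closed manifold vanishes to order at most $C\sqrt\lambda$.

For bounded coefficients the answer is known. Bourgain and Kenig \cite{BK05} obtained the power $M^{2/3}$, and Davey \cite{Dav14} obtained $K^2$ for the drift. The construction of Meshkov \cite{Mes92} and its variants in \cite{Dav14} show that these powers are optimal.

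Davey and Zhu \cite{DZ18} treated all $s>2$ and $t>1$ in the plane. When $V\equiv0$ their power of $K$ is $\frac{2s}{s-2}$. When $W\equiv0$ their power of $M$ is $\frac{2t}{3t-2}$ for $t>2$ and $\frac{t}{2t-2}+\eps$ for $t\le2$. When both terms are present, their exponents can be larger and depend on $s$ and $t$ jointly. Davey, Kenig and Wang \cite{DKW20} recovered the power $\frac{2s}{s-2}$ through a first order system, and did better when the imaginary part of $W$ is very small. Recently Malinnikova and Zhu \cite{MZ26} proved doubling inequalities for $W\equiv0$, with the power $\frac{t}{2t-2}+\eps$ for $t\le 2$ and $\min\{1,\frac{2t}{3t-4}\}+\eps$ for $2<t<\iny$. To our knowledge the exponents of \cite{DZ18} have remained the best available for general complex coefficients. Here we find the optimal ones.

By a solution we mean a weak solution in $W^{1,2}_{loc}$. It lies in $W^{2,p}_{loc}$ for $1<p<\min\{t,\frac{2s}{s+2}\}$, so it is continuous. We write $B_r(x)$ for the open disc of radius $r$ about $x$, and $B_r=B_r(0)$. Throughout,
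\[
\mu=\begin{cases}\dfrac23, & 2\le t\le\iny,\\[8pt] \dfrac{t}{2t-1}, & 1<t\le2.\end{cases}
\]

\begin{theorem}\label{thmA}
Let $s\in(2,\iny]$, $t\in(1,\iny]$, $\norm{W}_{L^s(B_{10})}\le K$ and $\norm{V}_{L^t(B_{10})}\le M$. Let $u$ solve \eqref{goal} in $B_{10}$, with
\[
\norm{u}_{L^\iny(B_6)}\le\hat C,\qquad \norm{u}_{L^\iny(B_1)}\ge1,
\]
and put $\beta=1+\log\hat C+K^2+M^\mu$. There is $C=C(s,t)$ such that for all $x_0\in B_1$ and $0<r\le\frac12$,
\begin{equation}\label{order}
\norm{u}_{L^\iny(B_r(x_0))}\ge r^{C\beta}
\end{equation}
and
\begin{equation}\label{doubling}
\norm{u}_{L^\iny(B_{2r}(x_0))}\le e^{C\beta}\norm{u}_{L^\iny(B_r(x_0))}.
\end{equation}
\end{theorem}

Thus the exponents for bounded coefficients persist for all $s>2$ and all $t\ge2$, and the two coefficients do not interact. The scaling argument of \cite{BK05} turns Theorem \ref{thmA} into a lower bound at infinity, with the exponents
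\[
\Pi_1=2-\frac4s,\qquad
\Pi_0=\mu\Big(2-\frac2t\Big)=\begin{cases}\dfrac43\Big(1-\dfrac1t\Big), & 2\le t\le\iny,\\[8pt] \dfrac{2t-2}{2t-1}, & 1<t\le2.\end{cases}
\]

\begin{theorem}\label{thmB}
Let $s\in(2,\iny]$, $t\in(1,\iny]$, $\norm{W}_{L^s(\R^2)}\le A_1$ and $\norm{V}_{L^t(\R^2)}\le A_0$. Let $u$ solve \eqref{goal} in $\R^2$, with $\norm{u}_{L^\iny(\R^2)}\le C_0$ and $|u(0)|\ge1$. There is $C=C(s,t)$ such that for all $R\ge2$,
\[
\inf_{|x_0|=R}\norm{u}_{L^\iny(B_1(x_0))}\ge\exp\Big(-C\big(1+\log C_0+A_1^2R^{\Pi_1}+A_0^\mu R^{\Pi_0}\big)\log R\Big).
\]
\end{theorem}

For comparison, \cite{DZ18} has $2$ in place of $\Pi_1$ when $V\equiv 0$. When $W\equiv0$, it has $\frac{4t-4}{3t-2}$ or $1+\eps$ in place of $\Pi_0$, according as $t>2$ or $t\le2$. The next two theorems show that our bounds cannot be improved.

\begin{theorem}\label{thmC}
Let $s\in(2,\iny]$ and $t\in(1,\iny]$. There is an absolute constant $C$ with the following property. For every large integer $N$, each of the equations
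\begin{itemize}
\item[(a)] $\LP u+Vu=0$, for some $V$ supported in $\overline{B_1}$ with $\norm{V}_{L^t}\le CN^{1/\mu}$,
\item[(b)] $\LP u+W\cdot\gr u=0$, for some $W$ supported in $\overline{B_1}$ with $\norm{W}_{L^s}\le CN^{1/2}$,
\end{itemize}
has a smooth solution on $\R^2$ such that
\[
\norm{u}_{L^\iny(\R^2)}=\norm{u}_{L^\iny(B_1)}=1,\qquad |u(x)|\le(e^2|x|)^N .
\]
If $t\le2$, then $u$ and $V$ in {\rm(a)} can be taken real.
\end{theorem}

\begin{theorem}\label{thmD}
Let $s\in(2,\iny]$ and $t\in(1,\iny]$. Consider either the equations $\LP u+Vu=0$ with $V\in L^t(\R^2)$, and put $\Pi=\Pi_0$, or the equations $\LP u+W\cdot\gr u=0$ with $W\in L^s(\R^2)$, and put $\Pi=\Pi_1$.
\begin{itemize}
\item[(a)] There is $c=c(s,t)>0$ such that for every large $R$ some such equation, with coefficient of norm at most $1$, has a solution with $|u(0)|=\norm{u}_{L^\iny(\R^2)}=1$ and
\[
\inf_{|x_0|=R}\norm{u}_{L^\iny(B_1(x_0))}\le\exp(-cR^\Pi\log R).
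\]
\item[(b)] For every $\alpha\in(0,\Pi)$ some such equation has a nontrivial solution on $\R^2$ with $|u(x)|\le C\exp(-c|x|^\alpha)$.
\end{itemize}
\end{theorem}

\begin{remark}\label{remEnd}
The range of exponents is optimal as well. If $s=2$ or $t=1$, the vanishing order is not bounded by any function of $K$, $M$ and $\hat C$. A short example is given at the end of Section \ref{Examples}. For $t=1$ even weak unique continuation fails \cite{KN00}.
\end{remark}

We mention some related work. Real coefficients can behave better than complex ones. For real drifts Kenig and Wang \cite{KW15} proved the bound at infinity with $1-\frac2s$ in place of $\Pi_1$. For real bounded potentials Logunov, Malinnikova, Nadirashvili and Nazarov \cite{LMNN25} bounded the vanishing order by $C\sqrt{M\log M}$, and Kukavica and Xu \cite{KX26} showed that this is attained. Le Balc'h \cite{LB24} applied the method of \cite{LMNN25} to real singular potentials. By Theorem \ref{thmC}, real potentials gain nothing when $t\le2$. We do not determine the sharp exponent for real potentials with $2<t<\iny$. Nor do we treat higher dimensions, for which see \cite{DZ19,Dav20,CET24,MZ26}. In that setting Caro, Ervedoza and Thabouti \cite{CET24} point out that the optimality of the exponents for unbounded coefficients is open.

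The proofs in \cite{DZ18,MZ26} use radial Carleman weights. We let the weight $e^\phi$ depend on the coefficients. If $\phi$ is subharmonic, the identity behind H\"ormander's estimate for $\dbar$ \cite{Hor65} controls $\int\LP\phi\,e^{2\phi}|\gr v|^2$ by $\int e^{2\phi}|\LP v|^2$. The drift can therefore be absorbed once $\LP\phi\gtrsim|W|^2$. For the potential we also need a local Hardy inequality, which says roughly that $|\gr v|$ dominates $|\gr\phi||v|$. For $t\le2$ this leads to the degenerate equation
\[
\LP\phi\approx|W|^2+|V|^t|\gr\phi|^{2-2t}.
\]
We solve a smoothed version of it by a fixed point argument. The danger is that $\LP\phi$ could accumulate where $\gr\phi$ is small. This is excluded by a lower bound for $\int\LP\phi\log|\gr\phi|$ (Lemma \ref{lemLevel}), which comes from the Gauss--Bonnet theorem applied to the level curves of $\phi$.

Several ingredients have precedents. Adapting a Carleman weight to the solution or to the coefficients is an idea of Wolff \cite{Wol92} and of Koch and Tataru \cite{KT01}. A length scale attached to a subharmonic weight was used by Christ \cite{Chr91}. Lemma \ref{lemStep} is in the spirit of the work of Lewis, Rossi and Weitsman \cite{LRW84} on growth along paths. Lemma \ref{lemLevel} was suggested by the discriminant identity between the critical values of a polynomial and the values of its derivative at its zeros. The examples follow Meshkov's scheme \cite{Mes92}; see also \cite{CS99,Dav14}.

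Section \ref{CarlEst} contains a Carleman estimate for the Laplacian with general subharmonic weights. In Section \ref{ProofA} we construct the weight and prove Theorem \ref{thmA}. Theorem \ref{thmC} is proved in Section \ref{Examples}, and Theorems \ref{thmB} and \ref{thmD} in Section \ref{Infinity}. The appendix contains the proofs of Lemma \ref{lemLevel} and of a local elliptic estimate.

\section{Carleman estimates}\label{CarlEst}

We identify $\R^2$ with $\C$ and write $\C^*=\C\setminus\{0\}$. The symbol $\fint$ denotes an average, and $\mathcal M$ is the Hardy--Littlewood maximal operator. Fix $p\in(1,2)$ and let $q=\frac{2p}{2-p}>2$.

Fix also $\eta\in C_0^\iny(B_{1/8})$ with $\eta\ge0$, $\eta\ge1$ on $B_{1/16}$ and $\int\eta=1$, and put $C_*=3\pi\norm{\eta}_{L^\iny}\ge1$. Two further absolute constants, $\Gamma\ge8$ and $A\ge1$, will be chosen in this order in Lemmas \ref{lemStep} and \ref{lemHardy}. To a smooth real function $\phi$ on $\C^*$ we attach the length
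\begin{equation}\label{ell}
\ell(y)=\ell_\phi(y)=\inf_{z\in\C^*}\Big(|y-z|+\frac{A}{|\gr\phi(z)|}\Big).
\end{equation}
We call $\phi$ \emph{admissible} if
\begin{equation}\label{adm}
\ell(y)\le\frac{|y|}{2\Gamma}\qquad\text{and}\qquad 0\le\LP\phi(y)\le\frac{C_*A}{\ell(y)^2}\qquad\text{for all }y\in\C^*.
\end{equation}
The function $\ell$ is positive and $1$-Lipschitz, and $|\gr\phi|\le A/\ell$. Hence
\begin{equation}\label{slow}
\ell\ge\frac{\ell(y)}2,\qquad |\gr\phi|\le\frac{2A}{\ell(y)},\qquad|\phi-\phi(y)|\le A\qquad\text{on }B_{\ell(y)/2}(y).
\end{equation}

Let $D_y=B_{\ell(y)/20}(y)$. The relation $z\in D_w$ implies $|z-w|<\ell(z)/19$ and is implied by $|z-w|<\ell(z)/21$. In either case $\ell(z)$ and $\ell(w)$ are comparable. By Fubini's theorem, for $g\ge0$ and $R\ge\ell(y)$,
\begin{equation}\label{fubini}
\int\Big(\fint_{D_w}g\Big)dw\le C\int g,\qquad\quad \int_{B_{2R}(y)}g\le C\int_{B_{3R}(y)}\Big(\fint_{D_w}g\Big)dw .
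\end{equation}
For a function $v$ we put $F=e^\phi|\gr v|$ and
\[
X(y)=\Big(\fint_{D_y}F^q\Big)^{1/q},\qquad Y(y)=\frac1{\ell(y)}\sup_{D_y}e^\phi|v|,\qquad S(y)=\Big(\fint_{D_y}|e^\phi\LP v|^p\Big)^{1/p}.
\]

\begin{theorem}\label{thmLap}
There is $C=C(p)$ such that for every admissible $\phi$, every $r\in(0,1)$ and every $v\in W^{2,p}(\R^2)$ supported in $\{r\le|z|\le1\}$,
\begin{equation}\label{carlLap}
\int\big(\LP\phi+1+r^{-2}\mathbf 1_{B_{16r}}\big)\big(X^2+Y^2\big)\le C\int S^2 .
\end{equation}
\end{theorem}

The main work is to bound $v$ by its gradient on the scale $\ell$. This takes three lemmas, in which $\phi$ is admissible. The first says that $\phi$ must increase on that scale.

\begin{lemma}\label{lemGrow}
Let $c_1=1/(256C_*)$ and $y\in\C^*$. Every circle about $y$ with radius in $[3\ell(y),4\ell(y)]$ contains a point at which $\phi\ge\phi(y)+c_1A$.
\end{lemma}

\begin{proof}
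The infimum in \eqref{ell} is attained at some $z$. Put $d=A/|\gr\phi(z)|=\ell(y)-|y-z|$. Then $\ell(z)\ge d$, so $|\gr\phi|\le2A/d$ and $\LP\phi\le4C_*A/d^2$ on $B_{d/2}(z)$. Let $\omega(\sigma)$ be the maximum of $\phi$ on $\overline{B_\sigma(z)}$.

Take $\sigma=d/(8C_*)$, and let $h$ be harmonic in $B_\sigma(z)$ with the boundary values of $\phi$. Since $\phi\le h\le\omega(\sigma)$, Harnack's inequality gives $|\gr h(z)|\le2(\omega(\sigma)-\phi(z))/\sigma$. Green's representation gives
\[
|\gr(\phi-h)(z)|\le\sigma\sup_{B_\sigma(z)}\LP\phi\le\frac{A}{2d}.
\]
As $|\gr\phi(z)|=A/d$, we find $\omega(\sigma)-\phi(z)\ge A\sigma/(4d)$. On the other hand $\omega(\sigma/16)-\phi(z)\le A\sigma/(8d)$ by the gradient bound. Therefore $\omega(\sigma)-\omega(\sigma/16)\ge A/(64C_*)$.

Since $\phi$ is subharmonic, $\omega$ is a convex function of the logarithm of the radius. As $\ell(y)\ge\sigma$, it follows that
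\[
\omega(2\ell(y))\ge\omega(\ell(y))+c_1A\ge\phi(y)+c_1A .
\]
Finally $B_{2\ell(y)}(z)\subset B_{3\ell(y)}(y)$, and the maximum principle finishes the proof.
\end{proof}

Next we show that such a point can be reached without a large change in $v$. It is important that $\Gamma$ does not depend on $A$.

\begin{lemma}\label{lemStep}
If $\Gamma$ is large enough in terms of $C_*$ alone, the following holds. For every $v\in W^{1,q}(\R^2)$ and $y\in\C^*$ there is $y'$ with $|y'-y|\le\Gamma\ell(y)$, $\phi(y')\ge\phi(y)+c_1A$ and
\[
e^{\phi(y)}|v(y)-v(y')|\le C(q,A)\,\ell(y)^{1-2/q}\norm{F}_{L^q(B_{\Gamma\ell(y)}(y))}.
\]
\end{lemma}

\begin{proof}
Translate, dilate and add a constant to $\phi$, so that $y=0$, $\ell(y)=1$ and $\phi(y)=0$. The function $\phi$ is then smooth and subharmonic near $\overline{B_\Gamma}$. Put $a=c_1A$ and
\[
T=\overline{B_\Gamma}\cap\{\phi\ge a\},\qquad d=\min_T|v-v(0)| .
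\]
We must show that $d\le C\norm{F}_{L^q(B_\Gamma)}$, and we may assume $d>0$.

Let $\sigma=c_1/4$. By \eqref{slow}, $|\phi|\le a/2$ on $B_\sigma$. Morrey's inequality gives $|v-v(0)|\le Ce^a\norm{F}_{L^q(B_\Gamma)}$ there. So we may also assume that $|v-v(0)|\le d/2$ on $B_\sigma$.

Let $\chi=1$ on $B_4$ and $\chi=\log(\Gamma/|z|)/\log(\Gamma/4)$ on $B_\Gamma\setminus B_4$. Define
\[
\zeta=\chi\Big(1-\frac{|v-v(0)|}{d}\Big)_+,\qquad h=(\phi+a)_+,\qquad H=\zeta h .
\]
Since $h$ is subharmonic and $\zeta^2h\in W_0^{1,2}(B_\Gamma)$ is nonnegative,
\[
\int|\gr H|^2=\int\gr h\cdot\gr(\zeta^2h)+\int h^2|\gr\zeta|^2\le\int h^2|\gr\zeta|^2 .
\]
The function $\zeta$ vanishes on $T$. Hence the last integrand is zero almost everywhere outside the set $\{|\phi|<a\}$, and on that set $h\le2a$ and $|\gr v|\le e^aF$. Thus
\begin{equation}\label{upperH}
\int_{B_\Gamma}|\gr H|^2\le8a^2\Big(\frac{2\pi}{\log(\Gamma/4)}+\frac{e^{2a}}{d^2}\int_{B_\Gamma}F^2\Big).
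\end{equation}

By Lemma \ref{lemGrow}, $H$ has a zero on every circle $|z|=R$ with $3\le R\le4$. Poincar\'e's inequality, first on these circles and then on $B_4$, gives $\int_{B_4}H^2\le C\int_{B_4}|\gr H|^2$ with an absolute constant. Since $H\ge a/4$ on $B_\sigma$, the left side of \eqref{upperH} is at least $c_2a^2$, where $c_2>0$ depends only on $C_*$. Fix $\Gamma\ge8$ with $16\pi/\log(\Gamma/4)\le c_2/2$. Then \eqref{upperH} yields $d^2\le Ce^{2a}\int_{B_\Gamma}F^2$, and H\"older's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lemHardy}
Fix $A$ so that $e^{c_1A}\ge2(\Gamma+1)^2$. Let $v\in W^{1,q}(\R^2)$ have compact support in $\C^*$, let $y\in\C^*$, and put $R_k=(\Gamma+1)^k\ell(y)$. Then
\[
e^{\phi(y)}|v(y)|\le C(q)\sum_{k\ge1}2^{-k}\,\frac{\ell(y)^2}{R_k}\Big(\fint_{B_{R_k}(y)}F^q\Big)^{1/q}.
\]
\end{lemma}

\begin{proof}
Let $y_0=y$ and $y_{k+1}=(y_k)'$, as in Lemma \ref{lemStep}. Since $\ell$ is $1$-Lipschitz, induction gives $\ell(y_k)\le R_k$ and $|y_k-y|\le R_k-R_0$. Hence $B_{\Gamma\ell(y_k)}(y_k)\subset B_{R_{k+1}}(y)$. Moreover $\phi(y_k)\ge\phi(y)+kc_1A$. As $\phi$ is bounded on the support of $v$, we have $v(y_k)=0$ for large $k$. Summing the increments,
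\[
e^{\phi(y)}|v(y)|\le C\sum_{k\ge0}e^{-kc_1A}R_{k+1}^{1-2/q}\norm{F}_{L^q(B_{R_{k+1}}(y))}.
\]
The claim follows from the choice of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLap}]
Since $\LP v$ is only in $L^p$, we first split off a local part of the gradient. Let $v_1=\partial v$ and $v_2=\partial\bar v$, so that $|\gr v|\le\sqrt2(|v_1|+|v_2|)$ and $|\dbar v_j|=|\LP v|/4$. Choose $\xi\in C_0^\iny(B_{1/21})$ with $0\le\xi\le1$ and $\xi=1$ near $0$. By the Cauchy--Pompeiu formula, $v_j=f_j+g_j$, where
\[
f_j(z)=\frac1\pi\int\Big[1-\xi\Big(\frac{z-w}{\ell(w)}\Big)\Big]\frac{\dbar v_j(w)}{z-w}\,dw,\qquad
g_j(z)=\frac1\pi\int\xi\Big(\frac{z-w}{\ell(w)}\Big)\frac{\dbar v_j(w)}{z-w}\,dw .
\]
The function $f_j$ is smooth. It is supported in $\{r/2\le|z|\le2\}$, because $v_j$ and $g_j$ are. The $\dbar_z$ derivative of its kernel is $O(\ell(w)^{-2})$ and vanishes unless $w\in D_z$. By \eqref{slow},
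\begin{equation}\label{dbarf}
e^\phi|\dbar f_j|\le CS .
\end{equation}

The operators $T_1=\partial_1-i\partial_2\phi$ and $T_2=\partial_2+i\partial_1\phi$ are skew-adjoint. They satisfy $[T_1,T_2]=i\LP\phi$ and $2e^\phi\dbar f=(T_1+iT_2)(e^\phi f)$. Integration by parts gives, for $f\in C_0^\iny(\C^*)$,
\[
4\int e^{2\phi}|\dbar f|^2=\int|T_1(e^\phi f)|^2+|T_2(e^\phi f)|^2+\LP\phi\,e^{2\phi}|f|^2 .
\]
Also $|\partial_k(e^\phi|f|)|\le|T_k(e^\phi f)|$ almost everywhere. By \eqref{dbarf}, the Lipschitz function $G=e^\phi(|f_1|+|f_2|)$ therefore satisfies
\[
\int|\gr G|^2+\LP\phi\,G^2\le C\int S^2 .
\]
Put $P=\big(\mathcal M(|\gr G|^p+S^p)\big)^{1/p}$ and $\varrho=\LP\phi+\mathbf 1_{B_2}+r^{-2}\mathbf 1_{B_{16r}}$. The function $G$ vanishes on $B_{r/2}$ and outside $B_2$, and $\mathcal M$ is bounded on $L^{2/p}$. So Poincar\'e's inequality and the maximal theorem give
\begin{equation}\label{GP}
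\int\varrho\,G^2+\int P^2\le C\int S^2 .
\end{equation}

We claim that
\begin{equation}\label{avgF}
\Big(\fint_{B_R(y)}F^q\Big)^{1/q}\le C\big(G(y)+RP(y)\big)\qquad\text{for all }R\ge\ell(y).
\end{equation}
We have $F\le\sqrt2\,(G+e^\phi|g_1|+e^\phi|g_2|)$. For $G$ the bound follows from the Sobolev--Poincar\'e inequality and the standard estimate $|G(y)-\fint_{B_R(y)}G|\le CR\,\mathcal M(|\gr G|)(y)$. For $z\in B_R(y)$, only points $w\in B_{2R}(y)$ contribute to $g_j(z)$, and by \eqref{slow},
\[
e^{\phi(z)}|g_j(z)|\le C\int_{B_{2R}(y)}\frac{e^{\phi(w)}|\LP v(w)|}{|z-w|}\,dw .
\]
The Hardy--Littlewood--Sobolev inequality and \eqref{fubini} now give
\[
\Big(\fint_{B_R(y)}|e^\phi g_j|^q\Big)^{1/q}\le CR\Big(\fint_{B_{2R}(y)}|e^\phi\LP v|^p\Big)^{1/p}\le CR\Big(\fint_{B_{3R}(y)}S^p\Big)^{1/p}\le CRP(y).
\]
This proves \eqref{avgF}.

Taking $R=\ell(y)$ in \eqref{avgF} gives $X\le C(G+\ell P)$. Inserting \eqref{avgF} into Lemma \ref{lemHardy} gives $e^\phi|v|\le C\ell(G+\ell P)$. By Morrey's inequality on $D_y$ and \eqref{slow}, $Y\le C(\ell^{-1}e^\phi|v|+X)$. Altogether
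\[
X+Y\le C(G+\ell P).
\]
By \eqref{adm}, $\varrho\,\ell^2\le C$. Since $X$ and $Y$ vanish outside $B_2$, estimate \eqref{carlLap} follows from \eqref{GP}.
\end{proof}

\section{The proof of Theorem \ref{thmA}}\label{ProofA}

By H\"older's inequality we may replace $s$ by $\min\{s,4\}$ and $t$ by $\min\{t,2\}$, which does not change $\mu$. So in this section
\[
2<s\le4,\qquad1<t\le2,\qquad\mu=\frac{t}{2t-1},
\]
and $p=p(s,t)$ is a fixed number with $1<p<\min\{t,\frac{2s}{s+2}\}$. We first prove a Carleman estimate for $L$. The adapted weight appears only in its proof.

\begin{theorem}\label{thmL}
Let $\norm{W}_{L^s(B_1)}\le K$, $\norm{V}_{L^t(B_1)}\le M$ and $\eps\in(0,1)$. There is $C=C(s,t,\eps)$ such that if $\tau\ge C(1+K^2+M^\mu)$ and $0<r<1$, then
\[
\norm{|z|^{-\tau}v}_{L^2}+r^{-2}\norm{|z|^{-\tau}v}_{L^2(B_{16r})}\le e^{\eps\tau}\norm{|z|^{-\tau}Lv}_{L^2}
\]
for every $v\in W^{2,p}(\R^2)$ supported in $\{r\le|z|\le1\}$ with $Lv\in L^2$.
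\end{theorem}

Our weights have the form
\begin{equation}\label{weight}
\phi(z)=-\tau\log|z|+\psi(z),\qquad\psi(z)=\frac1{2\pi}\int\log|z-w|\,\rho(w)\,dw,
\end{equation}
where $0\le\rho\in C_0^\iny(B_2\setminus\{0\})$. Thus $\LP\phi=\rho$ on $\C^*$. We write $m=\frac1{2\pi}\int\rho$. The following lemma bounds both $m$ and $\psi$ by a quantity that is small when $\gr\phi$ is small. It is proved in the appendix.

\begin{lemma}\label{lemLevel}
Let $\phi$ be as in \eqref{weight}, with $m\le\tau/2$, and put
\[
\mathcal E=\frac1{2\pi}\int\rho\,\log\frac{4e|\gr\phi|}{\tau}.
\]
Then $m\le\mathcal E$, and for every $\delta\in(0,1)$,
\[
\sup_{B_2}|\psi|\le\delta\tau+1+\mathcal E\log\frac{4e}\delta .
\]
\end{lemma}

\begin{lemma}\label{lemWeight}
Let $W$ and $V$ vanish outside $\mathcal A=\{r\le|z|\le1\}$, with $\norm{W}_{L^s}\le K$ and $\norm{V}_{L^t}\le M$. Given $\Lambda\ge1$ and $\eps\in(0,1)$, there is $Q=Q(s,t,\Lambda,\eps)$ with the following property. For every $\tau\ge Q(1+K^2+M^\mu)$ there is an admissible $\phi$ of the form \eqref{weight} such that $|\psi|\le\eps\tau$ on $B_2$ and
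\begin{equation}\label{dominate}
\LP\phi(y)\ge c\Lambda\fint_{D_y}\big(|W|^2+\ell(y)^{2t-2}|V|^t\big)\qquad\text{for all }y\in\C^*.
\end{equation}
Here $c>0$ is absolute.
\end{lemma}

\begin{proof}
\emph{Step 1: a fixed point.} Let $m_0=\tau/(32\Gamma)$, and let $\ell_*\in(0,\frac r{2\Gamma}]$ be a small number to be chosen. Let $\mathcal K$ be the set of $1$-Lipschitz functions $\ell$ on $\mathcal A$ with $\ell_*\le\ell(y)\le|y|/(2\Gamma)$. It is a nonempty compact convex subset of $C(\mathcal A)$. For $\ell\in\mathcal K$ put
\[
f=\Lambda\big(|W|^2+\ell^{2t-2}|V|^t\big),\qquad\vartheta=\frac{2\pi m_0}{\max\{2\pi m_0,\int f\}},
\]
\begin{equation}\label{rho}
\rho(z)=\vartheta\int_{\mathcal A}\ell(w)^{-2}\,\eta\Big(\frac{z-w}{\ell(w)}\Big)f(w)\,dw .
\end{equation}
Then $0\le\rho\in C_0^\iny(B_2\setminus\{0\})$ and $m\le m_0$, with $m=m_0$ if $\vartheta<1$. Define $\phi$ by \eqref{weight}, and let $\mathcal T\ell$ be the restriction of $\ell_\phi$ to $\mathcal A$. We check that $\mathcal T$ maps $\mathcal K$ continuously into itself.

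Let $y\in\C^*$ and $\sigma=|y|/(4\Gamma)$. The average of $|\gr\psi|$ over $B_\sigma(y)$ is at most $2m/\sigma\le\tau/(4|y|)$. So $|\gr\phi|\ge\tau/(4|y|)$ at some point of that disc. If $Q\ge16A\Gamma$, this gives
\begin{equation}\label{ellsmall}
\ell_\phi(y)\le\frac{|y|}{4\Gamma}+\frac{4A|y|}{\tau}\le\frac{|y|}{2\Gamma}\qquad\text{for all }y\in\C^*.
\end{equation}
In particular, for $y\in\mathcal A$ only points with $|z|\ge r/2$ matter in \eqref{ell}. Hence $\mathcal T\ell\ge A/(2\tau/r+\norm{\gr\psi}_{L^\iny})$. By \eqref{rho},
\[
\ell_*|\gr\psi(z)|\le C\Lambda\int\frac{\ell_*}{|z-w|+\ell_*}\big(|W|^2+|V|^t\big)(w)\,dw .
\]
Since $|W|^2+|V|^t$ is integrable, the right side tends to $0$ with $\ell_*$, uniformly in $z$. So we can fix $\ell_*$ such that $\mathcal T\ell\ge\ell_*$ for all $\ell\in\mathcal K$. The value of $\ell_*$ plays no further role.

If $\ell_n\to\ell$ in $\mathcal K$, then $\rho_n\to\rho$ and $\gr\psi_n\to\gr\psi$ uniformly. By \eqref{ellsmall}, in computing $\mathcal T\ell$ we may replace $A/|\gr\phi|$ by $\min\{1,A/|\gr\phi|\}$, which is a Lipschitz function of $\gr\phi$. Thus $\mathcal T\ell_n\to\mathcal T\ell$. Schauder's theorem provides a fixed point. From now on $\phi$ is the corresponding weight, and $\ell=\ell_\phi$ on all of $\C^*$.

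\emph{Step 2: admissibility.} Fix $z\in\C^*$. A point $w$ contributing to \eqref{rho} satisfies $|z-w|<\ell(w)/8$. Hence $\frac89\ell(z)\le\ell(w)\le\frac87\ell(z)$ and $B_{\ell(w)/8}(w)\subset B:=B_{\ell(z)/2}(z)$. All the mass that $w$ contributes to $\rho$ therefore lies in $B$. By the divergence theorem and \eqref{slow},
\[
\rho(z)\le\Big(\frac98\Big)^2\frac{\norm{\eta}_{L^\iny}}{\ell(z)^2}\int_B\rho\le\Big(\frac98\Big)^2\frac{\norm{\eta}_{L^\iny}}{\ell(z)^2}\int_{\partial B}|\gr\phi|\le\frac{C_*A}{\ell(z)^2}.
\]
Together with \eqref{ellsmall}, this shows that $\phi$ is admissible.

\emph{Step 3: the size of $\mathcal E$.} Write $\rho=\rho_W+\rho_V$, according to the two terms of $f$. Let $\gamma=2t-2$. On $B_{\ell(w)/8}(w)$ we have $|\gr\phi|\le2A/\ell(w)$. Since $\log x\le x^\gamma/\gamma$,
\[
\int\rho_V\log\frac{4e|\gr\phi|}{\tau}\le\frac\Lambda\gamma\int\ell^\gamma|V|^t\Big(\frac{8eA}{\tau\ell}\Big)^\gamma\le C\Lambda\tau^{2-2t}M^t .
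\]
Next, $\rho_W\le C\Lambda\,\mathcal M(|W|^2)$, so $\norm{\rho_W}_{L^{s/2}}\le C\Lambda K^2$, because $s>2$. Since $m\le\tau$, the function $|\gr\phi|/\tau\le|z|^{-1}+|\gr\psi|/\tau$ has $L^1(B_2)$ norm at most an absolute constant. Hence $\log^+(4e|\gr\phi|/\tau)$ has norm at most $C(s)$ in $L^{s/(s-2)}(B_2)$, and H\"older's inequality gives
\[
\int\rho_W\log\frac{4e|\gr\phi|}{\tau}\le C\Lambda K^2 .
\]
The assumption on $\tau$ gives $K^2\le\tau/Q$ and $M^t\le(\tau/Q)^{2t-1}$. Therefore
\[
\mathcal E\le C\Lambda\big(K^2+\tau^{2-2t}M^t\big)\le\frac{C\Lambda\tau}{Q}.
\]
Apply Lemma \ref{lemLevel} with $\delta=\eps/3$. For large $Q$ we obtain $|\psi|\le\eps\tau$ on $B_2$ and $m<m_0$. The last inequality forces $\vartheta=1$. Finally, for $w\in D_y$ we have $|y-w|<\ell(w)/16$, and $\ell(w)$ is comparable to $\ell(y)$. Since $\eta\ge1$ on $B_{1/16}$, \eqref{dominate} follows from \eqref{rho}.
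\end{proof}

\begin{proof}[Proof of Theorem \ref{thmL}]
We may set $W$ and $V$ equal to zero outside $\{r\le|z|\le1\}$. Take $\phi$ from Lemma \ref{lemWeight}, with $\eps/4$ in place of $\eps$ and with $\Lambda=\Lambda(p)$ to be chosen. Let $S_0(y)=(\fint_{D_y}|e^\phi Lv|^2)^{1/2}$. Since $\frac1p=\frac12+\frac1q$ and $p<t$, H\"older's inequality gives
\[
S(y)\le S_0(y)+\Big(\fint_{D_y}|W|^2\Big)^{1/2}X(y)+\ell(y)\Big(\fint_{D_y}|V|^t\Big)^{1/t}Y(y).
\]
By \eqref{dominate}, $\fint_{D_y}|W|^2\le C\Lambda^{-1}\LP\phi(y)$. Put $b=\ell(y)^{2t}\fint_{D_y}|V|^t$. By \eqref{dominate} and \eqref{adm},
\[
b\le C\Lambda^{-1}\ell(y)^2\LP\phi(y)\le1
\]
if $\Lambda$ is large. As $t\le2$, it follows that
\[
\ell(y)^2\Big(\fint_{D_y}|V|^t\Big)^{2/t}=\frac{b^{2/t}}{\ell(y)^2}\le\frac{b}{\ell(y)^2}\le C\Lambda^{-1}\LP\phi(y).
\]
Thus $S^2\le3S_0^2+C\Lambda^{-1}\LP\phi\,(X^2+Y^2)$.

The functions $X$, $Y$ and $S$ are bounded and have compact support in $\C^*$, and the constant in \eqref{carlLap} depends only on $p$. So for $\Lambda$ large we may absorb the last term in \eqref{carlLap}. With \eqref{fubini} this gives
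\[
\int\big(1+r^{-2}\mathbf 1_{B_{16r}}\big)Y^2\le C\int S_0^2\le C\int e^{2\phi}|Lv|^2 .
\]
Now $Y(y)\ge e^{\phi(y)}|v(y)|/|y|$, and $e^{-\eps\tau/4}\le|y|^\tau e^{\phi(y)}\le e^{\eps\tau/4}$ on the support of $v$. This proves the theorem with the constant $Ce^{\eps\tau/2}$, which is at most $e^{\eps\tau}$ for large $\tau$.
\end{proof}

The passage from a Carleman estimate to doubling follows familiar lines; compare \cite{DZ18,MZ26}. We use the following local estimate, which is proved in the appendix.

\begin{lemma}\label{lemLocal}
Let $0<r\le1$, $\norm{W}_{L^s(B_r)}\le K$ and $\norm{V}_{L^t(B_r)}\le M$. If $u$ solves \eqref{goal} in $B_r$, then, with $C=C(s,t)$,
\[
\norm{u}_{L^\iny(B_{3r/4})}+\norm{\gr u}_{L^2(B_{3r/4})}\le(2+K+M)^Cr^{-1}\norm{u}_{L^2(B_r)}.
\]
\end{lemma}

\begin{lemma}\label{lemDouble}
Let $u$ solve \eqref{goal} in $B_2$, where $\norm{W}_{L^s(B_2)}\le K$ and $\norm{V}_{L^t(B_2)}\le M$. Put $h(r)=\norm{u}_{L^\iny(B_r)}$. If $h(1)\le e^Dh(1/8)$ for some $D\ge0$, then
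\[
h(2r)\le\exp\big(C(1+K^2+M^\mu+D)\big)h(r)\qquad\text{for }0<r\le\tfrac18 .
\]
\end{lemma}

\begin{proof}
Let $\tau=C_1(1+K^2+M^\mu+D)$, with $C_1=C_1(s,t)$ large. Choose a smooth cutoff $\chi$ that is supported in $\{r/4\le|z|\le3/4\}$ and equals $1$ on $\{r/2\le|z|\le1/2\}$, with the natural bounds on its derivatives. Then
\[
L(\chi u)=2\gr\chi\cdot\gr u+(\LP\chi+W\cdot\gr\chi)u .
\]
By Lemma \ref{lemLocal},
\[
\norm{|z|^{-\tau}L(\chi u)}_{L^2}\le(2+K+M)^CE,\qquad E:=4^\tau r^{-\tau-1}h(r)+2^\tau h(1).
\]
Apply Theorem \ref{thmL} to $\chi u$, with $\eps=1/10$ and with $r/4$ in place of $r$. If $C_1$ is large, the product of $e^{\tau/10}$ and any of the powers of $2+K+M$ that occur is at most $2^{\tau/2}$. We estimate $u$ by $h(r)$ on $B_{r/2}$, and by the Carleman estimate elsewhere. Lemma \ref{lemLocal} on $B_{1/4}$ and on $B_{4r}$ then gives
\begin{align}
h(1/8)&\le2^{\tau/2}\big(h(r)+4^{-\tau}E\big)\le2^{\tau/2+1}r^{-\tau-1}h(r)+2^{-\tau/2}h(1),\label{three}\\
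h(2r)&\le2^{\tau/2}\big(h(r)+r(4r)^\tau E\big).\label{inner}
\end{align}
Our choice of $\tau$ ensures that $2^{-\tau/2}e^D\le\frac12$. So the last term of \eqref{three} can be absorbed, and
\[
h(1)\le e^Dh(1/8)\le2^{\tau+1}r^{-\tau-1}h(r).
\]
Hence $E\le3\cdot4^\tau r^{-\tau-1}h(r)$, and \eqref{inner} gives $h(2r)\le2^{\tau/2}(1+3\cdot16^\tau)h(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Write $h_y(r)=\norm{u}_{L^\iny(B_r(y))}$. For $y\in\overline{B_1}$ we have $h_y(2)\le\hat C$. Suppose that $h_y(1/8)\ge e^{-H}$ with $H\ge0$. Lemma \ref{lemDouble}, with $D=H+\log\hat C$, gives $h_y(1/16)\ge e^{-C(\beta+H)}$. Therefore $h_{y'}(1/8)\ge e^{-C(\beta+H)}$ whenever $|y'-y|\le1/16$.

Start at a point of $\overline{B_1}$ where $|u|\ge1$, with $H=0$, and move to $x_0$ along a segment in at most $32$ steps. This yields $h_{x_0}(1/8)\ge e^{-C\beta}$. Now Lemma \ref{lemDouble} at $x_0$ gives \eqref{doubling} for $r\le1/8$. For $1/8<r\le1/2$ it follows from $h_{x_0}(2r)\le\hat C$. Iterating \eqref{doubling}, and using the lower bound for $h_{x_0}(1/8)$, we obtain \eqref{order}.
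\end{proof}

\section{The proof of Theorem \ref{thmC}}\label{Examples}

We work on the cylinder $\R\times(\R/2\pi\Z)$, with $z=e^{x+i\theta}$. If $u(z)=U(x,\theta)$, then $\LP u=|z|^{-2}\LP U$ and $|\gr u|=|z|^{-1}|\gr U|$. A bound for $\LP U$ by $|U|$, or by $|\gr U|$, produces an equation with
\begin{equation}\label{coeff}
V=-\frac{\LP u}{u},\qquad\text{or}\qquad W=-\frac{\LP u\;\overline{\gr u}}{|\gr u|^2},
\end{equation}
where the coefficient is set to zero wherever the denominator vanishes.

We shall connect the harmonic functions $e_n^\pm=e^{nx\pm in\theta}$, $n\in\Z$, by two kinds of pieces. For the first, fix a smooth real function $\omega$ with $\omega(x)=|x|$ for $|x|\ge1$. For $n\ge1$ the function
\begin{equation}\label{turn}
U=e^{-\omega(nx)}e^{\pm in\theta}
\end{equation}
equals $e_n^\pm$ for $x\le-1/n$ and $e_{-n}^\mp$ for $x\ge1/n$. It satisfies
\begin{equation}\label{turnEq}
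\LP U=n^2\big(\omega'^2-\omega''-1\big)(nx)\,U,\qquad|\gr U|\ge n|U| .
\end{equation}
The second piece is a version of Meshkov's transition \cite{Mes92}.

\begin{lemma}\label{lemBlock}
There is an absolute integer $J\ge2$ with the following property. If $k\ge1$ and $n$ are integers with $|n|\ge Jk$, there is a smooth function $U$ on $\{0\le x\le1/k\}$ that equals $e_n^+$ near $x=0$, equals $e_{n-k}^-$ near $x=1/k$, and satisfies
\[
|U|\le Ce^{nx},\qquad|\LP U|\le C|n|k\,|U|,\qquad|\LP U|\le Ck\,|\gr U| .
\]
\end{lemma}

\begin{proof}
Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. Put $\nu=n-k$, $\Theta=(n+\nu)\theta$, and
\[
a=(1-\chi(kx))e^{nx},\qquad b=\chi(kx)e^{\nu x},\qquad g=\frac{(b''-\nu^2b)-(a''-n^2a)}{(n+\nu)^2}.
\]
Then $e^{nx-1}\le a+b\le e^{nx}$. The functions $a''-n^2a$ and $b''-\nu^2b$ vanish near both ends and are $O(|n|ke^{nx})$. Likewise $|g^{(j)}|\le Ck|n|^{j-1}e^{nx}$ for $j=0,1,2$. Define
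\[
U=e^{in\theta}\big[a+be^{-i\Theta}+g\,(1+\cos\Theta)\big].
\]
This function has the required form near the ends, and $|U|\le Ce^{nx}$. A computation gives
\begin{align*}
e^{-in\theta}\LP U={}&(a''-n^2a)+(b''-\nu^2b)e^{-i\Theta}+(g''-n^2g)(1+\cos\Theta)\\
&-2in(n+\nu)g\sin\Theta-(n+\nu)^2g\cos\Theta .
\end{align*}
This is a trigonometric polynomial of degree one in $\Theta$, with coefficients $O(|n|ke^{nx})$. By the choice of $g$ it vanishes at $\Theta=\pi$. Hence
\[
|\LP U|\le C|n|k\,e^{nx}|\cos(\Theta/2)| .
\]
On the other hand $|a+be^{-i\Theta}|\ge(a+b)|\cos(\Theta/2)|$. So for large $J$,
\[
|U|\ge(a+b-2|g|)\,|\cos(\Theta/2)|\ge c\,e^{nx}|\cos(\Theta/2)| .
\]
Finally,
\[
\gr U=na\,e^{in\theta}(1,i)+\nu b\,e^{-i\nu\theta}(1,-i)+O(ke^{nx}).
\]
The vectors $(1,i)$ and $(1,-i)$ are orthogonal in $\C^2$, so $|\gr U|\ge c|n|e^{nx}$ for large $J$.
\end{proof}

Pieces of both kinds can be joined smoothly, after translating them in $x$, conjugating them and multiplying them by constants.

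\begin{proof}[Proof of Theorem \ref{thmC}]
Let $k=\lceil\sqrt N\,\rceil>J$. Start with $e_{k^2}^+$ on $\{x\le-2\}$. Apply Lemma \ref{lemBlock} successively with $n=k^2,\,k^2-k,\dots,(J+1)k$. This uses an interval of length less than $1$ and ends with a multiple of $e_{Jk}^\pm$. Then attach \eqref{turn} with $n=Jk$.

The resulting function $u$ is smooth on $\R^2$. It is a multiple of $z^{k^2}$ on $B_{e^{-2}}$, it is harmonic outside $\{e^{-2}\le|z|\le1\}$, and it tends to $0$ at infinity. By Lemma \ref{lemBlock} and \eqref{turnEq},
\[
|\LP u|\le Ck^3|u|,\qquad|\LP u|\le Ck|\gr u| .
\]
The maximum of $|u|$ is attained in $\{e^{-2}\le|z|\le1\}$, and we normalize it to be $1$. Then $|u|\le(e^2|z|)^{k^2}$ on $B_{e^{-2}}$, and so $|u|\le(e^2|z|)^N$ everywhere. The coefficients \eqref{coeff} satisfy $|V|\le CN^{3/2}$ and $|W|\le CN^{1/2}$. This proves (b), and also (a) for $t>2$.

For $t\le2$ take $U=e^{-\omega(N(x+1))}\cos N\theta$, normalized in the same way. By \eqref{turnEq}, $u$ solves $\LP u+Vu=0$ with a real potential such that $|V|\le CN^2$. This potential is supported in an annulus of area $O(1/N)$. Hence $\norm{V}_{L^t}\le CN^{2-1/t}=CN^{1/\mu}$.
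\end{proof}

We can now justify Remark \ref{remEnd}. Let $u_0(z)=e^{-\omega(\log|z|)}e^{-i\theta}$. This function equals $\bar z$ on $B_{1/e}$ and $1/z$ outside $B_e$. Given $n$, put
\[
u(z)=(1-2z)^nu_0(z/\delta),
\]
with $\delta>0$ small in terms of $n$. As $\delta\to0$, both $\norm{u}_{L^\iny(B_1)}$ and $\norm{u}_{L^\iny(B_{10})}$ tend to $\sup|u_0|$. The function $u$ is holomorphic outside $B_{e\delta}$. On that disc,
\[
|\gr u|\ge\frac c\delta,\qquad\frac{c|z|}{\delta}\le|u|\le C,\qquad|\LP u|\le\frac{C|u|}{\delta^2}+\frac{Cn}{\delta}.
\]
So the coefficients \eqref{coeff} satisfy $\norm{W}_{L^2}\le C$ and $\norm{V}_{L^1}\le C$, with $C$ independent of $n$. But $u$ vanishes to order $n$ at $z=1/2$.

\section{Unique continuation at infinity}\label{Infinity}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $|x_0|=R$ and $u_R(x)=u(x_0+Rx)$. This function solves \eqref{goal} with the coefficients $RW(x_0+Rx)$ and $R^2V(x_0+Rx)$. Their norms are at most
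\[
K=A_1R^{1-2/s}\qquad\text{and}\qquad M=A_0R^{2-2/t}.
\]
Moreover $|u_R|\le C_0$. Since $u_R$ is continuous and $|u_R(-x_0/R)|\ge1$, we also have $\norm{u_R}_{L^\iny(B_1)}\ge1$. The theorem is now \eqref{order} for $u_R$ at the origin, with $r=1/R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
(a) We rescale the local examples, as is done for bounded real potentials in \cite{KX26}. Let $u$ be the appropriate function from Theorem \ref{thmC}, with $N=\lfloor c'R^\Pi\rfloor$. Choose $z_*$ with $0<|z_*|\le1$ and $|u(z_*)|=1$, and put $\tilde u(x)=u(z_*+|z_*|x/R)$. Its coefficient has norm at most $CN^{1/\mu}R^{2/t-2}$ in the first case, and at most $CN^{1/2}R^{2/s-1}$ in the second. If $c'$ is small, this norm is at most $1$. For $x_0=-Rz_*/|z_*|$ we have $\norm{\tilde u}_{L^\iny(B_1(x_0))}\le(e^2/R)^N$, which proves (a).

(b) We return to the cylinder. Begin with \eqref{turn} for a large integer $n=n_0$, so that $u$ is a multiple of $z^{n_0}$ near the origin. Continue with pieces from Lemma \ref{lemBlock}, now with negative $n$, and with harmonic functions $e_n^\pm$ in any gaps between them. Let $n(x)<0$ be the index in use at $x$; on a piece, this is its initial index. Each piece lowers the index, so
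\[
|U(x,\theta)|\le C\exp\Big(-\int_1^x|n(x')|\,dx'\Big)\qquad\text{for }x\ge1 .
\]
It therefore suffices to arrange that $|n(x)|$ is comparable to $e^{\alpha x}$ and that the coefficient has finite norm.

For the drift, and for the potential when $t\ge2$, fill each interval $[j,j+1]$, $j\ge1$, with $k_j$ pieces of parameter $k_j=\lceil e^{\alpha j/2}\rceil$. The index drops by $k_j^2$ across this interval, so $|n(x)|$ is comparable to $e^{\alpha x}$. The condition $|n|\ge Jk_j$ holds throughout if $n_0$ is large. For $|z|\ge1$ the coefficients \eqref{coeff} satisfy
\[
|V|\le C|z|^{-2+3\alpha/2},\qquad|W|\le C|z|^{-1+\alpha/2}.
\]
Thus $V\in L^t$ if $\alpha<\frac43(1-\frac1t)$, and $W\in L^s$ if $\alpha<2-\frac4s$.

For the potential when $t<2$, define $k_j=\lfloor n_j/J\rfloor$ and $n_{j+1}=n_j+k_j$ for $j\ge0$. Use a single piece, from the index $-n_j$ to the index $-n_{j+1}$, starting at $x_j=\alpha^{-1}\log n_j$. If $n_0$ is large, these pieces are disjoint. Again $|n(x)|$ is comparable to $e^{\alpha x}$. On the $j$th piece $|V|\le Cn_j^2e^{-2x_j}$, and the corresponding annulus has area at most $Ce^{2x_j}/n_j$. Hence
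\[
\int|V|^t\le C+C\sum_jn_j^{\,2t-1-(2t-2)/\alpha}.
\]
Since $n_j$ grows geometrically, the sum converges when $\alpha<\frac{2t-2}{2t-1}$.
\end{proof}

\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lemLevel}]
Let $\Phi(x,\theta)=\phi(e^{x+i\theta})$. This is a smooth subharmonic function on the cylinder. It satisfies $|\gr\Phi|=|z||\gr\phi|$, and the measure $\LP\Phi\,dx\,d\theta$ corresponds to $\rho\,dz$. Uniformly in $\theta$,
\[
\gr\Phi\to(-\tau,0)\quad\text{as }x\to-\iny,\qquad\gr\Phi\to(m-\tau,0)\quad\text{as }x\to+\iny .
\]
So $\Phi\to+\iny$ at the left end, $\Phi\to-\iny$ at the right end, and the level sets of $\Phi$ are compact.

\emph{Step 1: the level curves.} Put $\varkappa=\operatorname{div}(\gr\Phi/|\gr\Phi|)$ where $\gr\Phi\ne0$. Let $\lambda$ be a regular value of $\Phi$. The set $\{\Phi=\lambda\}$ is a finite union of disjoint smooth closed curves. Let $n(\lambda)$ be the number of contractible ones.

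By the maximum principle, $\Phi\le\lambda$ inside a contractible curve. So $\gr\Phi$ points outward along it, and $\int\varkappa\,ds=2\pi$ over that curve. Over a noncontractible curve $\int\varkappa\,ds=0$, by the Gauss--Bonnet theorem on the flat cylinder. Hence
\begin{equation}\label{GB}
\int_{\{\Phi=\lambda\}}\varkappa\,ds=2\pi n(\lambda).
\end{equation}
The maximum principle also gives $\Phi\le\lambda$ to the right of a noncontractible curve. A second such curve further to the right would consist of local maxima, which is impossible for a regular value. So if $n(\lambda)=0$, the level set is a single curve, and $\{\Phi<\lambda\}$ is the connected region to its right. Put $D=\int_\R n(\lambda)\,d\lambda$.

\emph{Step 2: an identity.} For $\sigma>0$ let $h=(|\gr\Phi|^2+\sigma^2)^{1/2}$. Then
\[
\operatorname{div}\big((\log h-1)\gr\Phi\big)=(\log h-1)\LP\Phi+\frac{|\gr\Phi|^2}{h^2}\big(\LP\Phi-\varkappa|\gr\Phi|\big),
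\]
where the last term is read as zero at critical points. The function $\varkappa|\gr\Phi|$ is the second derivative of $\Phi$ in the direction tangent to the level curve, so it is locally bounded. Also $\LP\Phi=0$ almost everywhere on $\{\gr\Phi=0\}$.

Integrate over $\Omega_T=\{|\Phi|<T\}$, with $T$ large, and let $\sigma\to0$. Monotone and dominated convergence give
\[
\int\LP\Phi\,\log|\gr\Phi|=\int_{\partial\Omega_T}\big(\log|\gr\Phi|-1\big)\partial_\nu\Phi\,ds+\int_{\Omega_T\cap\{\gr\Phi\ne0\}}\varkappa|\gr\Phi| .
\]
By the coarea formula, Sard's theorem and \eqref{GB}, the last integral equals $2\pi\int_{-T}^Tn(\lambda)\,d\lambda$. The outward fluxes of $\gr\Phi$ through the two boundary curves are $2\pi\tau$ and $-2\pi(\tau-m)$. As $T\to\iny$, the boundary term therefore tends to
\[
2\pi\tau(\log\tau-1)-2\pi(\tau-m)\big(\log(\tau-m)-1\big)=2\pi\int_{\tau-m}^\tau\log y\,dy .
\]
We conclude that
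\[
\frac1{2\pi}\int\rho\,\log\big(|z||\gr\phi|\big)=\int_{\tau-m}^\tau\log y\,dy+D\ge m\log\frac\tau2+D .
\]
Put $I=\frac1{2\pi}\int\rho\log(2e/|z|)$. Then $I\ge m$, because $\rho$ is supported in $B_2$, and the last inequality can be rewritten as
\begin{equation}\label{ID}
I+D\le\mathcal E .
\end{equation}
In particular $m\le\mathcal E$.

\emph{Step 3: the bound for $\psi$.} Clearly $\psi\le m\log4$ on $B_2$. For the lower bound fix $z_0\ne0$. By Sard's theorem and the definition of $D$, there is a regular value $\lambda\in(\phi(z_0),\phi(z_0)+D+1)$ with $n(\lambda)=0$. By Step 1, the set $\{\phi<\lambda\}$ is connected and unbounded, and it contains $z_0$. So every circle $|z|=R$ with $|z_0|\le R\le(1+\delta)|z_0|$ contains a point $z$ with $\phi(z)<\lambda$. At this point,
\[
\frac1{2\pi}\int\log\big|R-|w|\big|\,\rho(w)\,dw\le\psi(z)<\lambda+\tau\log R\le\psi(z_0)+D+1+\delta\tau .
\]
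We average over $R$. If $|w|\ge4|z_0|$, then $\log|R-|w||\ge\log(|w|/2)$. Otherwise the average of $\log|R-|w||$ is at least $\log(\delta|z_0|/2)-1$. In both cases the average is at least
\[
\log\frac{\delta|w|}{8e}=-\log\frac{2e}{|w|}-\log\frac4\delta .
\]
Hence $\psi(z_0)\ge-I-m\log(4/\delta)-D-1-\delta\tau$. The lemma now follows from \eqref{ID} and $m\le I$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemLocal}]
Rescaling a disc of radius $\sigma$ to unit size multiplies $K$ by $\sigma^{1-2/s}$ and $M$ by $\sigma^{2-2/t}$. We may therefore take $r=1$.

Suppose first that $K+M\le c(s,t)$, with $c(s,t)$ small. Test the equation with $\chi^2\bar u$, where $\chi$ is a cutoff. H\"older's and Sobolev's inequalities allow us to absorb the lower order terms, and we get $\norm{\gr u}_{L^2(B_{7/8})}\le C\norm{u}_{L^2(B_1)}$. Since $p<\min\{t,\frac{2s}{s+2}\}$, the equation then gives $\norm{\LP u}_{L^p(B_{7/8})}\le C\norm{u}_{L^2(B_1)}$. The interior $W^{2,p}$ estimate and the embedding $W^{2,p}\subset L^\iny$ bound $u$ on $B_{3/4}$.

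In general, the smallness condition holds after rescaling any disc of radius $\sigma=(2+K+M)^{-C}$ centered in $B_{3/4}$. Covering $B_{3/4}$ by such discs costs only a power of $\sigma^{-1}$.
\end{proof}

\end{document}
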